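\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{xpl}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ldom}{\mathrm{ldom}}
\newcommand{\cc}{\mathrm{c}}
\newcommand{\rr}{\mathrm{r}}

\begin{document}

\title{Annihilator Lattices and Isomorphisms of C*-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much of a C*-algebra is encoded in its lattice of annihilators. Away from types $\mathrm{I}_1$ and $\mathrm{I}_2$, order isomorphisms between annihilator lattices of arbitrary C*-algebras correspond precisely to ring isomorphisms between their maximal symmetric algebras of quotients. For separable C*-algebras we deduce an analog of Dye's theorem, namely that every orthoisomorphism comes from a Jordan *-isomorphism between large hereditary C*-subalgebras. When there are no subhomogeneous ideals, an order isomorphism already forces such subalgebras to exist. In particular, the inclusion order on the annihilators of a simple separable C*-algebra determines it up to stable isomorphism or anti-isomorphism. For unital classifiable C*-algebras, this order carries exactly the same information as the Elliott invariant without the class of the unit.
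\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

A von Neumann algebra can be rebuilt from its projections. In type $\mathrm{II}_1$, von Neumann's coordinatization theory shows that any order isomorphism of projection lattices comes from a ring isomorphism between the algebras of affiliated operators (see \cite{vN60} Part II Theorem 4.2). Using locally measurable operators, Mori \cite{Mor20} proved the same for all von Neumann algebras without summands of type $\mathrm{I}_1$ or $\mathrm{I}_2$, and the resulting ring isomorphisms are described in \cite{Mor20}, \cite{AK21} and \cite{Mor23}. If orthogonality is also preserved, and there is no type $\mathrm{I}_2$ summand, then Dye's theorem \cite{Dye55} provides a Jordan *-isomorphism of the algebras themselves. Hamhalter \cite{Ham15} extended this to AW*-algebras.

A general C*-algebra $A$ may have no non-zero projections. Bice \cite{Bic13} proposed replacing them with the \emph{annihilators}, i.e. the hereditary C*-subalgebras
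\begin{equation}\label{perpdef}
X^\perp=\{a\in A:Xa=\{0\}=Xa^*\},
\end{equation}
for $X\subseteq A$. He showed that these form a complete separative ortholattice $[A]^\perp$, which reduces to the projection lattice for an AW*-algebra and supports both a type decomposition and a comparison theory (see also \cite{AB15}). The decisive test of this proposal is whether $[A]^\perp$ remembers $A$. The evidence in \cite{Bic13} is discouraging. The algebras $C([0,1])$ and $C([0,1]^2)$ have orthoisomorphic annihilators (see \cite{Bic13} \S3.8), which suggests that $[A]^\perp$ is blind to topology, and hence to things like K-theory. Moreover, $[A]^\perp$ need not be orthomodular (see \cite{Bic13} \S3.11), so the classical methods do not apply to it.

We show that the commutative case is misleading, and that the reconstruction theorems above all have counterparts for annihilators. The coordinate ring is the maximal symmetric algebra of quotients $S(A)$, a *-algebra containing $A$ studied by Ara and Mathieu \cite{AM08}, which we recall in \S\ref{Quotients}. Note that \eqref{perpdef} makes sense for all $X\subseteq S(A)$. A C*-algebra is \emph{$n$-subhomogeneous} if its irreducible representations have dimension at most $n$, and \emph{subhomogeneous} if this holds for some finite $n$. So the hypothesis below says that the type $\mathrm{I}_1$ and $\mathrm{I}_2$ parts of $A$ vanish (see \cite{Bic13} \S3.9).

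\begin{thm}\label{main1}
Let $A$ and $B$ be any C*-algebras, where $A$ has no non-zero $2$-subhomogeneous ideal. Then
\[\Phi(X^\perp)=\theta[X]^\perp,\qquad\textrm{for }X\subseteq S(A),\]
defines a one-to-one correspondence between ring isomorphisms $\theta:S(A)\to S(B)$ and order isomorphisms $\Phi:[A]^\perp\to[B]^\perp$. Moreover, $\Phi$ is an orthoisomorphism if and only if $\theta$ preserves adjoints.
\end{thm}

For separable C*-algebras we can descend from $S(A)$ to $A$ itself. Call a C*-subalgebra of $A$ \emph{large} if it has non-zero intersection with every non-zero hereditary C*-subalgebra. Essential ideals are large, and so is the hereditary kernel of a pure state on a non-elementary simple C*-algebra. Passing to a large subalgebra does not change $[A]^\perp$, and it turns out that this is the only ambiguity beyond the one already present in Dye's theorem.

\begin{thm}\label{main2}
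Let $A$ and $B$ be separable C*-algebras, where $A$ has no non-zero $2$-subhomogeneous ideal. The orthoisomorphisms from $[A]^\perp$ to $[B]^\perp$ are precisely the maps
\[C\mapsto\gamma[C\cap A_0]^{\perp\perp},\]
where $\gamma:A_0\to B_0$ is a Jordan *-isomorphism between large hereditary C*-subalgebras of $A$ and $B$.
\end{thm}

Away from finite type I, even the orthocomplementation is superfluous. The next result applies to all separable C*-algebras that are antiliminal, stable, or simple and infinite dimensional.

\begin{thm}\label{main3}
If $A$ and $B$ are separable C*-algebras and $A$ has no non-zero subhomogeneous ideal, the following are equivalent.
\begin{enumerate}
\item\label{m31} $[A]^\perp$ and $[B]^\perp$ are order isomorphic.
\item\label{m32} $[A]^\perp$ and $[B]^\perp$ are orthoisomorphic.
\item\label{m33} $A$ and $B$ have Jordan *-isomorphic large hereditary C*-subalgebras.
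\end{enumerate}
\end{thm}

For unital $A$, write $\mathrm{KT}(A)=(K_0(A),K_1(A),T(A),\rho_A)$, where $T(A)$ is the simplex of tracial states and $\rho_A$ is its pairing with $K_0(A)$.

\begin{cor}\label{main4}
Let $A$ and $B$ be simple separable C*-algebras.
\begin{enumerate}
\item\label{m41} If $[A]^\perp$ and $[B]^\perp$ are order isomorphic then $A$ is stably isomorphic to $B$ or $B^\mathrm{op}$. The converse holds if $A$ and $B$ are purely infinite.
\item\label{m42} If $A$ and $B$ are unital and $[A]^\perp$ and $[B]^\perp$ are order isomorphic then $\mathrm{KT}(A)\cong\mathrm{KT}(B)$. The converse holds if $A$ and $B$ are unital, nuclear, $\mathcal{Z}$-stable and satisfy the UCT.
\end{enumerate}
\end{cor}

Thus any two non-isomorphic UHF algebras, or irrational rotation algebras, are distinguished by the inclusion order on their annihilators.

Theorem \ref{main1} is modelled on \cite{Mor20} Theorem A, but the proof there depends on polar decomposition and the two projection theorem, neither of which is available to us. Instead, we show that the order on $[A]^\perp$ determines a bigger lattice which is modular, and apply von Neumann's theorem to that. The use of a maximal ring of quotients for coordinatization has a precedent in Handelman's work \cite{Han78} on finite Baer *-rings. For Theorem \ref{main3} we also borrow the gliding hump method of \cite{BC60} and a device from \cite{Bro15}.

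\subsection{Outline}

In \S\ref{OrderTheory} we prove a coordinatization theorem for certain dense subsets of the lattice of a regular ring. No C*-algebras appear there. In \S\S\ref{Quotients} and \ref{Annihilators} we show that it applies to annihilators, and in \S\ref{Isomorphisms} we prove Theorem \ref{main1}.

We are then faced with two C*-algebras inside a single ring of quotients. After defining a norm on this ring in \S\ref{Norms}, we use a Baire category argument in \S\ref{Common} to show that the two algebras overlap in a large subalgebra, which gives Theorem \ref{main2}. In \S\ref{Continuity} we remove the assumption that the involutions agree and obtain Theorem \ref{main3}. Simple C*-algebras are treated in \S\ref{Simple}, and in \S\ref{Examples} we give further applications and examples showing the need for our hypotheses.

\section{Order Theory}\label{OrderTheory}

\subsection{Basic Definitions}

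A right ideal is \emph{large} in a right ideal $E$ containing it if it has non-zero intersection with every non-zero right ideal contained in $E$. We omit $E$ when it is the whole ring. Ring theorists would say `essential', but that word has a weaker meaning in \cite{Bic13}.

In this section $Q$ is a unital, von Neumann regular, right self-injective ring, and $\mathbb{L}(Q)$ is the set of its principal right ideals, with least element $\mathbf{0}=\{0\}$. We use the following standard facts (see \cite{Goo91} Chapters 1, 2 and 9). The poset $\mathbb{L}(Q)$ is a complete complemented modular lattice, in which finite supremums are sums and arbitrary infimums are intersections. Every right ideal is large in some element of $\mathbb{L}(Q)$. And for every $X\subseteq Q$,
\[\rr(X)=\{q\in Q:Xq=\{0\}\}\in\mathbb{L}(Q).\]

\begin{dfn}
We call $\mathbb{P}\subseteq\mathbb{L}(Q)$ a \emph{skeleton} if it contains $\mathbf{0}$ and $Q$, is closed under arbitrary intersections and, whenever $R\in\mathbb{P}$, $E\in\mathbb{L}(Q)$ and $E\nsubseteq R$, there is a non-zero $T\in\mathbb{P}$ with $T\subseteq E$ and $T+R\in\mathbb{P}$.
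\end{dfn}

A skeleton is a complete lattice, although its supremums, denoted by $\vee$, may be much bigger than sums. If $E,F\in\mathbb{L}(Q)$ then $E\cap F$ has a complement in $E$, so the case $R=\mathbf{0}$ of the definition yields
\begin{equation}\label{sep}
E\nsubseteq F\quad\Rightarrow\quad\exists T\in\mathbb{P}\,(\mathbf{0}\neq T\subseteq E\textrm{ and }T\cap F=\mathbf{0}).
\end{equation}
In particular, $\mathbb{P}$ is separative and join-dense in $\mathbb{L}(Q)$.

\subsection{Sums}

Sums need not lie in a skeleton, but they can still be detected by its order.

\begin{lem}\label{sums}
For $T,R_1,R_2$ in a skeleton $\mathbb{P}$, the following are equivalent.
\begin{enumerate}
\item\label{s1} $T\subseteq R_1+R_2$.
\item\label{s2} If $U\in\mathbb{P}$, $U\subseteq T$ and $U\nsubseteq R_2$ then $R_1\cap(U\vee R_2)\nsubseteq R_2$.
\end{enumerate}
\end{lem}

\begin{proof}\
\begin{itemize}
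\item[\eqref{s1}$\Rightarrow$\eqref{s2}] Take $u\in U\setminus R_2$ and write $u=r_1+r_2$ with $r_k\in R_k$. Then $r_1=u-r_2$ lies in $R_1\cap(U\vee R_2)$ but not in $R_2$.
\item[\eqref{s2}$\Rightarrow$\eqref{s1}] If \eqref{s1} fails then $T$ contains a non-zero $E\in\mathbb{L}(Q)$ with $E\cap(R_1+R_2)=\mathbf{0}$. Take non-zero $U\in\mathbb{P}$ with $U\subseteq E$ and $U\vee R_2=U+R_2$. If $r_1=u+r_2$, with $u\in U$ and $r_k\in R_k$, then $u=0$. So \eqref{s2} fails.\qedhere
\end{itemize}
\end{proof}

\begin{thm}\label{extension}
Any order isomorphism between skeletons in $\mathbb{L}(Q_1)$ and $\mathbb{L}(Q_2)$ extends uniquely to an order isomorphism from $\mathbb{L}(Q_1)$ to $\mathbb{L}(Q_2)$.
\end{thm}

\begin{proof}
Given a skeleton $\mathbb{P}\subseteq\mathbb{L}(Q)$ and $E\in\mathbb{L}(Q)$, let $\mathcal{D}_E=\{T\in\mathbb{P}:T\subseteq E\}$. By \eqref{sep}, $E\mapsto\mathcal{D}_E$ is an order embedding. So it suffices to characterize the sets $\mathcal{D}_E$ using only the order on $\mathbb{P}$. We claim they are the non-empty $\mathcal{D}\subseteq\mathbb{P}$ such that, for all $T\in\mathbb{P}$,
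\begin{itemize}
\item[(a)] if $T\subseteq R_1+R_2$, for some $R_1,R_2\in\mathcal{D}$, then $T\in\mathcal{D}$, and
\item[(b)] if every non-zero element of $\mathcal{D}_T$ contains a non-zero element of $\mathcal{D}$, then $T\in\mathcal{D}$.
\end{itemize}
These conditions are order theoretic, by Lemma \ref{sums}, and each $\mathcal{D}_E$ satisfies them, by \eqref{sep}.

Conversely, given such a $\mathcal{D}$, let $J=\{q\in Q:\mathcal{D}_{qQ}\subseteq\mathcal{D}\}$. This is closed under right multiplication and contains every element of $\mathcal{D}$ as a subset. To see that it is closed under addition, take $q_1,q_2\in J$. By (b), we need only show that each non-zero $T\in\mathcal{D}_{(q_1+q_2)Q}$ contains a non-zero element of $\mathcal{D}$. Take non-zero $t=x_1+x_2\in T$, with $x_k\in q_kQ$, and let $F$ be a complement of $\rr(t)$. There is a non-zero $u\in F$ such that $x_1u$ lies in some $R_1\in\mathcal{D}$. Indeed, if $x_1F=\mathbf{0}$ then any non-zero $u\in F$ will do, and otherwise $x_1F$ contains a non-zero $R_1\in\mathbb{P}$, which lies in $\mathcal{D}$ as $q_1\in J$. Now $tu\neq0$, so the same argument applied to $tu=x_1u+x_2u$ yields $v$ with $tuv\neq0$ and $x_2uv\in R_2\in\mathcal{D}$. Thus $T\cap(R_1+R_2)\neq\mathbf{0}$. This intersection contains a non-zero element of $\mathbb{P}$, which lies in $\mathcal{D}$ by (a).

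So $J$ is a right ideal, and hence large in some $E\in\mathbb{L}(Q)$. Then $\mathcal{D}\subseteq\mathcal{D}_E$. Also, any non-zero $T\in\mathcal{D}_E$ contains a non-zero $q\in J$, and hence a non-zero element of $\mathcal{D}$. Therefore $\mathcal{D}=\mathcal{D}_E$, by (b).
\end{proof}

\subsection{Coordinatization}

Von Neumann's theorem (see \cite{vN60} Part II Theorem 4.2) says that if $Q_1$ and $Q_2$ are regular and $Q_1$ is an $n\times n$ matrix ring, for some $n\geq3$, then every order isomorphism from $\mathbb{L}(Q_1)$ to $\mathbb{L}(Q_2)$ is induced by a unique ring isomorphism.

\begin{thm}\label{coord}
Assume that, for every non-zero central idempotent $z\in Q_1$, there exists $x\in zQ_1$ with $x^3=0\neq x^2$. Then any order isomorphism between skeletons in $\mathbb{L}(Q_1)$ and $\mathbb{L}(Q_2)$ is of the form $R\mapsto\theta[R]$, for a unique ring isomorphism $\theta:Q_1\to Q_2$.
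\end{thm}

\begin{proof}
We use the type theory in \cite{Goo91} Chapter 10. The ring $Q_1$ is the product of a purely infinite ring, a ring without non-zero abelian idempotents and a ring of type $\mathrm{I}_f$. The first two are $3\times3$ matrix rings. The third is $\prod_nM_n(C_n)$, where each $C_n$ is abelian regular, and hence a subdirect product of division rings. Nilpotent elements of $M_n(C_n)$ therefore satisfy $x^n=0$, so our hypothesis gives $C_1=C_2=\{0\}$. Thus $Q_1=\prod z_\alpha Q_1$, where each factor is a matrix ring of size at least $3$.

Extend the given isomorphism to $\mathbb{L}(Q_1)$ by Theorem \ref{extension}. The right ideals generated by central idempotents are exactly those with a unique complement. So each $z_\alpha Q_1$ is sent to $w_\alpha Q_2$, for orthogonal central idempotents $(w_\alpha)$ with supremum $1$, and $Q_2=\prod w_\alpha Q_2$ (see \cite{Goo91} Chapter 9). Now apply von Neumann's theorem to each factor. Any ring isomorphism inducing the given map must also induce its extension, so uniqueness follows factor by factor too.
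\end{proof}

\section{Annihilators and Quotients}

\subsection{Rings of Quotients}\label{Quotients}

From now on $A$ and $B$ are non-zero C*-algebras. Ideals of C*-algebras are closed and two-sided, while left and right ideals are linear subspaces that need not be closed. We write $XY$ for the set of finite sums of products from $X$ and $Y$, and $X^1$ for the elements of $X$ of norm at most $1$. Two elementary facts will be needed. Firstly,
\begin{equation}\label{cutoff}
0\neq x\in A\quad\Rightarrow\quad\exists y\in A\ \exists c\in A_+\,(yxc=c\neq0).
\end{equation}
Just take $c=(x^*x-\epsilon)_+$ and $y=f(x^*x)x^*$, where $\epsilon>0$ is small and $f(t)=1/t$ for $t\geq\epsilon$. Secondly, say $A$ has an irreducible representation $\pi$ of dimension at least $3$. Kadison transitivity and the functional calculus give orthogonal $h_1,h_2,h_3\in A_+\setminus\ker(\pi)$, and then $h_1ah_2^2bh_3\neq0$, for some $a,b\in A$. Thus
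\begin{equation}\label{nil}
x=h_1ah_2+h_2bh_3\qquad\textrm{satisfies}\qquad x^3=0\neq x^2.
\end{equation}

Let $\widetilde{A}$ be $A$ if $A$ is unital, and its unitization otherwise. For non-zero $x\in\widetilde{A}$, the right ideal $x^*A$ is non-zero and $x$ annihilates no non-zero element of it. So $\widetilde{A}$ is right nonsingular, and its maximal right ring of quotients $Q=Q(A)$ is regular and right self-injective (see \cite{Lam99} \S13). As $A$ is large in $\widetilde{A}$, this ring has the following properties.
\begin{itemize}
\item[(Q1)] For $q\in Q$, $\dom(q)=\{a\in A:qa\in A\}$ is a large right ideal of $A$.
\item[(Q2)] If $q\in Q$ and $qJ=\{0\}$, for a large right ideal $J$ of $A$, then $q=0$.
\item[(Q3)] Every module map from a large right ideal of $A$ into $A$ is left multiplication by an element of $Q$.
\end{itemize}
Setting $\ldom(q)=\{a\in A:aq\in A\}$, the \emph{maximal symmetric algebra of quotients} is
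\[S=S(A)=\{q\in Q:\ldom(q)\textrm{ is a large left ideal of }A\}.\]
This is a subalgebra of $Q$ containing $\widetilde{A}$, and the involution extends to it by the rule $s^*a^*=(as)^*$, for $a\in\ldom(s)$ (see \cite{Lan96} and \cite{AM08}, where it is denoted by $Q^s_{\max}(A)$). By (Q2), $s^*s=0$ implies $s=0$. As $Q$ is also the maximal right ring of quotients of $S$, every ring isomorphism from $S(A)$ to $S(B)$ extends uniquely to one from $Q(A)$ to $Q(B)$.

Finite intersections of large right ideals are large. So, given $s_1,\ldots,s_n\in S$ and non-zero $s\in S$, there are $a,b\in A$ with
\begin{equation}\label{dense}
s_ka,\,bs_k\in A,\textrm{ for all }k,\qquad\textrm{and}\qquad sa\neq0\neq bs.
\end{equation}
By (Q1) and the adjoint form of (Q2), $\rr(L)=\mathbf{0}$ for any large left ideal $L$ of $A$. Hence
\begin{equation}\label{rs}
\rr(s)=\rr(\ldom(s)s),\qquad\textrm{for all }s\in S.
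\end{equation}
In particular, $\rr(s)\cap A$ is norm closed.

\begin{lem}\label{covers}\
\begin{enumerate}
\item Every central idempotent $z$ of $Q$ or $S$ is a self-adjoint element of $S$. If $z\neq0$ then $A_z=A\cap zS$ is a non-zero ideal of $A$ with $S(A_z)=zS$.
\item For $X\subseteq S$, there is a smallest central idempotent $\cc(X)\in S$ with $\cc(X)x=x$, for all $x\in X$. Moreover, for $y\in S$,
\[\cc(X)y=0\quad\Leftrightarrow\quad yAX=\{0\}\quad\Leftrightarrow\quad XAy=\{0\}.\]
\end{enumerate}
\end{lem}

\begin{proof}\
\begin{enumerate}
\item As $\ldom(z)=\dom(z)$ is two-sided and has zero annihilator, it is large on both sides, so $z\in S$. Also $(z-zz^*)^*(z-zz^*)=0$, so $z=zz^*=z^*$. By \eqref{rs}, $A_z=\rr(1-z)\cap A$ is closed. The essential ideal $\dom(z)=A_z\oplus A_{1-z}$ has the same rings of quotients as $A$, which gives $S(A_z)=zS$.
\item Let $I$ be the ideal of $A$ generated by the sets $x\,\dom(x)$, for $x\in X$. By (Q3), the projection of $I\oplus I^\perp$ onto $I$ defines an idempotent $z\in Q$ commuting with $A$. Anything commuting with $A$ is central in $Q$, by (Q2), as $zqa=qaz=qza$ for $a\in\dom(q)$. Again by (Q2), $zx=x$ for $x\in X$, so $zy=0$ implies $yAX=\{0\}=XAy$. Conversely, $yAX=\{0\}$ implies $yI=\{0\}$, by \eqref{rs}, and hence $yz=0$. Taking $y=1-w$, for a central idempotent $w$ fixing $X$, shows that $z$ is the smallest such idempotent. Finally, $\cc(X^*)=\cc(X)$, so the remaining implication follows by taking adjoints.\qedhere
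\end{enumerate}
\end{proof}

\subsection{Annihilators}\label{Annihilators}

By \eqref{rs}, we may define
\[\mathbb{P}(A)=\{\rr(X):X\subseteq S\}=\{\rr(X):X\subseteq A\}\subseteq\mathbb{L}(Q).\]
Every non-zero element of $\mathbb{L}(Q)$ has non-zero intersection with $A$, so $E\mapsto E\cap A$ is an order embedding on $\mathbb{L}(Q)$. Composing it with the usual correspondence $J\mapsto J\cap J^*$ between closed right ideals and hereditary C*-subalgebras, we see that
\[\rr(X)\mapsto X^\perp\quad\textrm{is an order isomorphism from $\mathbb{P}(A)$ onto $[A]^\perp$.}\]

\begin{prp}\label{skeleton}
$\mathbb{P}(A)$ is a skeleton.
\end{prp}

\begin{proof}
Say $R=\rr(X)$, where $X\subseteq A$, and $E\nsubseteq R$. Then $sx\neq0$, for some $s\in X$ and $x\in E\cap A$. By \eqref{cutoff}, we have $ysxc=c\neq0$, for some $y,c\in A$. Let $e=xys$ and $T=\rr(1-e)$. Then $0\neq xc\in T\subseteq xQ\subseteq E$. As $e$ acts as $1$ on $T$ and as $0$ on $R$,
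\[T+R=\{q\in Q:eq\in T\textrm{ and }(1-e)q\in R\}=\rr(\{e-e^2\}\cup X(1-e))\in\mathbb{P}(A).\qedhere\]
\end{proof}

Orthogonality extends from annihilators to all of $\mathbb{L}(Q)$. Let $E'=\rr((E\cap A)^*)$ and write $E\perp F$ when $F\subseteq E'$ or, equivalently, $(E\cap A)^*(F\cap A)=\{0\}$. This relation is symmetric, and $R\mapsto R'$ on $\mathbb{P}(A)$ corresponds to the orthocomplementation on $[A]^\perp$. For $x\in S$ we have
\begin{equation}\label{adjoint}
xE\perp F\quad\Leftrightarrow\quad E\perp x^*F.
\end{equation}
Indeed, the left side says $E\subseteq\rr((F\cap A)^*x)$, i.e. $(F\cap A)^*x(E\cap A)=\{0\}$, and the right side is the adjoint of this. Taking $E=Q$ gives
\begin{equation}\label{xQ}
(xQ)'=\rr(x^*).
\end{equation}
It follows that $E''$ is the smallest element of $\mathbb{P}(A)$ containing $E$.

Before going on, we dispose of the easy directions of our theorems. With $x$ and $y$ as in \eqref{cutoff}, $xA$ contains the non-zero annihilator $\{1-xy\}^\perp$. So a C*-subalgebra is large precisely when it has non-zero intersection with every non-zero right ideal. In particular, if $J$ is a large right ideal then $\overline{JJ^*}$ is a large hereditary C*-subalgebra.

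\begin{prp}\label{large}
If $D$ is a large C*-subalgebra of $A$ then $C\mapsto C\cap D$ is an orthoisomorphism from $[A]^\perp$ to $[D]^\perp$, and $C=(C\cap D)^{\perp\perp}$, for all $C\in[A]^\perp$.
\end{prp}

\begin{proof}
If $(C\cap D)^{\perp\perp}\neq C$ then, by separativity, $C$ contains a non-zero annihilator having zero intersection with $C\cap D$, and hence with $D$, a contradiction. So the map is an order embedding and $C^\perp\cap D=(C\cap D)^\perp\cap D$. Thus it takes values in $[D]^\perp$ and preserves orthocomplements. It is onto because the annihilator in $D$ of any $X\subseteq D$ is $X^\perp\cap D$.
\end{proof}

Jordan *-isomorphisms also induce orthoisomorphisms, as annihilators are determined by orthogonality of positive elements and $ab=0\Leftrightarrow aba=0$, for $a,b\in A_+$. So every map of the form given in Theorem \ref{main2} is an orthoisomorphism, and \eqref{m33}$\Rightarrow$\eqref{m32}$\Rightarrow$\eqref{m31} in Theorem \ref{main3}.

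\subsection{Lattice Isomorphisms}\label{Isomorphisms}

\begin{proof}[Proof of Theorem \ref{main1}]
We work with $\mathbb{P}(A)$ and $\mathbb{P}(B)$. By Lemma \ref{covers} and \eqref{nil}, Theorem \ref{coord} applies to $Q(A)$.

Any ring isomorphism $\theta:S(A)\to S(B)$ extends to $Q(A)$, and $\theta[\rr(X)]=\rr(\theta[X])$. So $\theta$ induces an order isomorphism, which in turn determines $\theta$, by Theorem \ref{coord}. By \eqref{xQ}, $R\perp T$ is equivalent to $(R\cap S)^*(T\cap S)=\{0\}$. So we get an orthoisomorphism when $\theta$ preserves adjoints.

Conversely, take an order isomorphism $\Phi:\mathbb{P}(A)\to\mathbb{P}(B)$, and define another by $\Psi(R)=\Phi(R')'$. By Theorem \ref{coord}, $\Phi$ and $\Psi$ are induced by ring isomorphisms $\theta,\psi:Q(A)\to Q(B)$. We must show that $\theta[S(A)]=S(B)$. As $\psi$ maps $\mathbb{P}(A)$ onto $\mathbb{P}(B)$, we have $\psi[F'']=\psi[F]''$, for all $F\in\mathbb{L}(Q(A))$. Hence
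\begin{equation}\label{dual}
\theta[F']=\Psi(F'')'=\psi[F]',\qquad\textrm{so}\qquad E\perp F\ \Leftrightarrow\ \theta[E]\perp\psi[F].
\end{equation}
Take $x\in S(A)$ and set $y=\theta(x)$ and $w=\psi(x^*)$. By \eqref{adjoint} and \eqref{dual}, $yE\perp F\Leftrightarrow E\perp wF$, for all $E,F\in\mathbb{L}(Q(B))$. For the right ideals generated by $a\in\dom(y)$ and $b\in\dom(w)$, this says
\begin{equation}\label{zeros}
b^*ya=0\quad\Leftrightarrow\quad(wb)^*a=0.
\end{equation}

We claim that any non-zero left ideal $L$ of $B$ has non-zero intersection with $\ldom(y)$. Take non-zero $b\in L^*\cap\dom(w)$ and let $l=(wb)^*\in B$. If $l=0$ then $b^*y=0$, by \eqref{zeros} and (Q2), and we are done. Otherwise $la_0\neq0$, for some $a_0\in\dom(y)$. By the adjoint form of \eqref{cutoff}, after multiplying $a_0$ on the right we may assume that $cla_0=c$, for some non-zero $c\in B_+$. For all $a\in\dom(y)$,
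\[(wbc)^*(a-a_0la)=cla-cla_0la=0,\]
so $cb^*y(a-a_0la)=0$, by \eqref{zeros}. By (Q2), $cb^*y=cb^*(ya_0)l\in B$. And $cb^*\in L$ is non-zero, as $(wbc)^*a_0=c$. This proves the claim, i.e. $y\in S(B)$. The same argument applies to $\theta^{-1}$ and $\psi^{-1}$, so $\theta[S(A)]=S(B)$.

Lastly, if $\Phi$ is an orthoisomorphism then $\Psi=\Phi$, so $\psi=\theta$. Define a ring isomorphism on $S(A)$ by $\sigma(x)=\theta(x^*)^*$. By \eqref{xQ} and \eqref{dual},
\[\rr(\sigma(x))=(\theta(x^*)Q(B))'=\theta[(x^*Q(A))']=\theta[\rr(x)].\]
So $\sigma$ also induces $\Phi$, and hence $\sigma=\theta$.
\end{proof}

\subsection{Norms}\label{Norms}

Elements of $S$ have an operator norm, possibly infinite, which depends only on the *-ring structure (compare the order-bounded elements in \cite{AM08}).

\begin{lem}\label{norm}
If $s\in S$ and $J\subseteq\dom(s)$ is a large right ideal of $A$ then
\[\sup_{a\in J^1}\|sa\|=\sup\{\lambda\in\mathbb{Q}:w^*(s^*s-\lambda^2)w=t^*t,\textrm{ for some }t,w\in S\textrm{ with }w\neq0\}.\]
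\end{lem}

\begin{proof}
The set on the right contains $0$. If $a\in J^1$ and $\|sa\|>\lambda\geq0$ then $k=(sa)^*sa-\lambda^2a^*a\in A$ has non-zero positive part $k_+$, and we can take $w=ak_+$ and $t=k_+^{3/2}$. Conversely, given $w$ and $t$, choose $a\in A$ with $0\neq wa\in J$ and $ta\in A$. Then $(swa)^*swa\geq\lambda^2(wa)^*wa$ in $A$, so $\|swa\|\geq\lambda\|wa\|$.
\end{proof}

Denote this number by $\|s\|\in[0,\infty]$, or by $\|s\|_A$ when necessary. It extends the norm of $A$ and vanishes only at $0$. As it is independent of $J$, it is subadditive and submultiplicative, central idempotents $z$ have norm at most $1$, and the norm of $S(A_z)$ is the restriction of that of $S$. For $a\in\dom(s)^1$, we have $\|sa\|=\sup_{b\in\dom(s^*)^1}\|a^*s^*b\|\leq\|s^*\|$. So $\|s\|=\|s^*\|$ and, for any large left ideal $L$ of $A$,
\begin{equation}\label{leftnorm}
\|s\|=\sup_{d\in L^1}\|ds\|.
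\end{equation}

Separability will be used through the following sequences. For separable $A$, fix $(a_n)_{n\geq1}$ dense in the positive elements of norm $1$, with each term repeated infinitely often, and set
\[e_n=\min(1,\tfrac43a_n),\qquad g_n=(a_n-\tfrac34)_+\qquad\textrm{and}\qquad z_n=\cc(g_n).\]
Note that $g_ne_n=g_n\neq0$ and $\|e_n-a_n\|\leq\frac14$.

\begin{lem}\label{test}
If $J$ is a large right ideal of $A$ and $z$ is a non-zero central idempotent, there exists $a\in J^1$ such that $\|e_n-a\|\leq\frac12$ and $z_n\leq z$, for infinitely many $n$.
\end{lem}

\begin{proof}
Take positive $a\in J\cap A_z$ of norm $1$. Then $\|e_n-a\|\leq\frac12$ for infinitely many $n$, and for these $n$ we have $g_n=g_na(1-e_n+a)^{-1}\in A_z$.
\end{proof}

\subsection{Common Subalgebras}\label{Common}

In this subsection and the next, $A$ and $B$ are separable and we use a ring isomorphism to identify $S(A)$ and $S(B)$ with a single ring $S$. So $S$ has two norms, two copies of $\mathbb{C}$ in its centre, with imaginary units $i_A$ and $i_B$, and two involutions, written $*$ for $A$ and $\dagger$ for $B$. Rational scalars and the central covers $\cc(X)$ are unambiguous. The notation $\dom$, $\ldom$, $e_n$, $g_n$ and $z_n$ refers to $A$. Note that $z_+=(1-i_Ai_B)/2$ and $z_-=1-z_+$ are central idempotents with
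\begin{equation}\label{ii}
z_\pm i_A=\pm z_\pm i_B.
\end{equation}

By an \emph{$A$-$B$-bimodule} we mean an additive subgroup $M$ of $S$ with $\widetilde{A}M\widetilde{B}\subseteq M$. We call it \emph{faithful} if $\cc(M)=1$.

\begin{lem}\label{bimodule}
If $M$ is a faithful $A$-$B$-bimodule then $M\cap B$ is a large right ideal of $B$ and $M\cap A$ is a large left ideal of $A$.
\end{lem}

\begin{proof}
Take non-zero $y\in B$. By \eqref{dense}, we have $a_1\in A$ with $0\neq ya_1\in A$. By Lemma \ref{covers}, $w=ya_1a_2m\neq0$, for some $a_2\in A$ and $m\in M$, and then $w\in M$. By \eqref{dense} for $B$, we have $b\in B$ with $a_1a_2mb\in B$ and $wb\neq0$. Thus $0\neq wb\in M\cap yB$. The second statement is the mirror image of the first, with $A$ and $B$ exchanged.
\end{proof}

Each $b\in B$ can be multiplied into $A$, but by elements depending on $b$. The next lemma removes this dependence, at the cost of multiplying on both sides.

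\begin{lem}\label{baire}
Assume there exists $\kappa$ with $\|b\|_A\leq\kappa\|b\|_B$, for all $b\in B$. Then $MN\subseteq A$, for some faithful $A$-$B$-bimodule $M$ and faithful $B$-$A$-bimodule $N$.
\end{lem}

\begin{proof}
Let $|s|=\inf_{a\in A}\|s-a\|_A$. As $A$ is complete, $|s|=0$ if and only if $s\in A$. Fix a non-zero central idempotent $z$ and, for each $n$ with $z_n\leq z$, let
\[F_n=\{b\in B:|dbe_n|\leq\tfrac12|db|,\textrm{ for all }d\in A\}.\]
These sets are closed in $B$, by our assumption. They also cover $B$. For if $a$ and $n$ come from Lemma \ref{test} with $J=\dom(b)$ then $dba\in A$, so $|dbe_n|=|db(e_n-a)|\leq\frac12|db|$.

By the Baire category theorem, some $F_n$ has an interior point $b_0$. Let $L=\ldom(b_0)$. For $d\in L$ and $b\in B$, we have $db_0\in A$ and $b_0+b/m\in F_n$, for large $m\in\mathbb{N}$, and hence
\[|dbe_n|\leq\tfrac12|db|.\]
By \eqref{dense} for $B$, there is a non-zero $c\in B\cap Bg_n$. As $ce_n=c$, replacing $b$ with $bc$ gives $|dbc|\leq\frac12|dbc|<\infty$. Thus $LBc\subseteq A$. So the bimodules $M=\cc(c)LB$ and $N=BcA$ satisfy
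\[MN\subseteq A\qquad\textrm{and}\qquad0\neq\cc(M)=\cc(N)=\cc(c)\leq z.\]
Now take a maximal family of such pairs with orthogonal central covers, and add them up.
\end{proof}

\begin{prp}\label{common}
Assume there exists $\kappa$ with $\|b\|_A\leq\kappa\|b\|_B$ and $\|a\|_B\leq\kappa\|a\|_A$, for all $a\in A$ and $b\in B$. Then $B$ has a large hereditary C*-subalgebra $D$ such that $D\subseteq A$, $DAD\subseteq D$ and $DA$ is a large right ideal of $A$.
\end{prp}

\begin{proof}
Applying Lemma \ref{baire} in both directions, we get faithful $A$-$B$-bimodules $M_1,M_2$ and faithful $B$-$A$-bimodules $N_1,N_2$ with $M_1N_1\subseteq A$ and $N_2M_2\subseteq B$. By Lemma \ref{bimodule}, again in both directions,
\[J=(B\cap M_1\cap M_2)\cap(B\cap N_1\cap N_2)^\dagger\]
is a large right ideal of $B$. So the closure $D$ of $JJ^\dagger$ in $B$ is a large hereditary C*-subalgebra. Now $JJ^\dagger\subseteq M_1N_1\subseteq A$ and $J^\dagger AJ\subseteq N_2M_2\subseteq B$, so $JJ^\dagger AJJ^\dagger\subseteq JJ^\dagger$. By assumption, a convergent sequence in either algebra has the same limit in the other norm. Thus $D\subseteq A$ and $DAD\subseteq D$.

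For non-zero $x\in A$, $xB\cap B$ is a non-zero right ideal of $B$, so $0\neq xb\in D$, for some $b\in B$. Taking $a\in A$ with $ba\in A$ and $xba\neq0$, we get $xba\in DA\cap xA$. So $DA$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Given an orthoisomorphism $\Phi$, identify $S(A)$ and $S(B)$ using Theorem \ref{main1}. The involutions then agree, and so do the norms, by Lemma \ref{norm}. Take $D$ as in Proposition \ref{common}. As $D$ has an approximate unit and $DAD\subseteq D$, it is closed under the scalars of $A$ as well as those of $B$. So $D$ is also a hereditary C*-subalgebra of $A$, and it is large because $DA$ is. Write $A_0$ and $B_0$ for $D$ with these two C*-algebra structures. Their real scalars agree, by continuity, and $z_\pm D\subseteq D$. So, by \eqref{ii},
\[\gamma(d)=z_+d+z_-d^*\]
defines a Jordan *-isomorphism from $A_0$ to $B_0$ which fixes every self-adjoint element. If $C=X^\perp\in[A]^\perp$ then $C\cap D$ and $\Phi(C)\cap D$ are both equal to $\{d\in D:Xd=\{0\}=Xd^*\}$. Thus $\gamma[C\cap A_0]=\Phi(C)\cap B_0$ and $\Phi(C)=\gamma[C\cap A_0]^{\perp\perp}$, by Proposition \ref{large}. The converse was proved in \S\ref{Annihilators}.
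\end{proof}

\subsection{Automatic Continuity}\label{Continuity}

If we only have an order isomorphism then, at the outset, the two norms on $S$ are unrelated. We show that the estimates in Proposition \ref{common} nevertheless hold locally. The first step concerns $A$ alone.

\begin{lem}\label{bounded}
For any $s\in S$ and non-zero central idempotent $z$, there exists $n$ with $z_n\leq z$ and $\|z_ns\|_A<\infty$.
\end{lem}

\begin{proof}
Assume not, and let all indices range over those $n$ with $z_n\leq z$. We claim that, for all $n$ and $\mu>0$, there exists $x\in\dom(s)$ with $xe_n=x$ and $\|sx\|>\mu\|x\|$. Let $I$ be the ideal generated by $g_n$, so $z_n$ acts as $1$ on $I$ and as $0$ on $I^\perp$. Computing $\|z_ns\|$ on the large right ideal $\{a\in I\oplus I^\perp:sa\in I\oplus I^\perp\}$, and then multiplying by $z_n$, we find $a\in I$ with $sa\in I$ and $\|sa\|>\mu\|a\|$. As $I$ acts faithfully, and hence isometrically, on the Hilbert module $\overline{Ag_n}$, there is a contraction $w\in\overline{Ag_n}$ with $\|saw\|>\mu\|a\|$. Then $x=aw$ proves the claim.

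By the claim and \eqref{leftnorm}, we can recursively choose $x_n\in\dom(s)$ and $d_n\in\ldom(s)^1$ such that $x_ne_n=x_n$, $\|x_n\|\leq2^{-n}$, $\|d_jsx_n\|\leq2^{-n}$ for $j<n$, and
\[\lambda_n:=\|d_nsx_n\|\geq n+4\Big(1+\sum_{j<n}\|sx_j\|\Big).\]
Let $x=\sum x_n\in A$. As $d_ns\in A$, we have $\|d_nsx-d_nsx_n\|\leq\lambda_n/4$. Take $a$ from Lemma \ref{test} with $J=\dom(sx)$. For infinitely many $n$,
\[\|sxa\|\geq\|d_nsxa\|\geq\|d_nsx_na\|-\tfrac14\lambda_n\geq\|d_nsx_ne_n\|-\tfrac34\lambda_n=\tfrac14\lambda_n\geq\tfrac14n,\]
which contradicts $sxa\in A$.
\end{proof}

\begin{lem}\label{orthogonal}
If $A$ has no non-zero subhomogeneous ideal then, for any non-zero ideals $(I_n)$, there are orthogonal non-zero positive elements $k_n\in I_n$.
\end{lem}

\begin{proof}
Starting with $C_0=A$, we also construct hereditary C*-subalgebras $C_n$, orthogonal to $k_1,\ldots,k_n$, such that $\dim\overline{\pi[C_n]H_\pi}\geq2^{-n}\dim H_\pi$, for every irreducible representation $\pi$ of $A$. Given $C_{n-1}$, take such a $\pi$ which is non-zero on $I_n$ and has dimension at least $2^{n+1}$. Then $C_{n-1}\cap I_n$ acts irreducibly on $\overline{\pi[C_{n-1}]H_\pi}$, so it contains a non-zero $x$ with $x^2=0$, by \eqref{nil}. Take positive $f,k_n\in C^*(x^*x)$ with $fk_n=k_n\neq0$, and let
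\[C_n=\overline{(1-f)C_{n-1}(1-f)}\subseteq C_{n-1}.\]
For any irreducible $\pi$, let $K=\overline{\pi[C_{n-1}]H_\pi}$. Then $\overline{\pi[C_n]H_\pi}=\overline{(1-\pi(f))K}$ contains $K\cap\ker\pi(x)$, which has at least half the dimension of $K$, as $x^2=0$.
\end{proof}

\begin{lem}\label{continuous}
Assume that one of $A$ and $B$ has no non-zero subhomogeneous ideal. For any non-zero central idempotent $z$, there are $n$ and $\kappa$ with $z_n\leq z$ and $\|z_nb\|_A\leq\kappa\|b\|_B$, for all $b\in B$.
\end{lem}

\begin{proof}
We first show that the $A$-$B$-bimodule
\[M=\{d\in S:\exists\kappa\,\forall b\in B\,(\|db\|_A\leq\kappa\|b\|_B)\}\]
is faithful. Assume $w=1-\cc(M)\neq0$ and let indices range over those $n$ with $z_n\leq w$. By Lemma \ref{orthogonal}, applied to $A$ or $B$, we have $k_n\in z_nS$ with $k_n^2\neq0=k_jk_n$, for $j\neq n$. By \eqref{dense}, we have $d_n\in A\cap Ak_n$ and $h_n\in B\cap k_nB$ with $d_nh_n\neq0$. As $d_nh_n\in wS$, it is not in $M$, so there exists $b_n\in B$ with
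\[\|h_nb_n\|_B\leq2^{-n}\qquad\textrm{and}\qquad\|d_nh_nb_n\|_A\geq n\|d_n\|_A.\]
Let $b=\sum h_nb_n\in B$. The right annihilator of $d_n$ in $B$ is closed, by \eqref{rs}, so $d_nz_nb=d_nb=d_nh_nb_n$. Thus $\|z_nb\|_A\geq n$. As each $z_n$ is repeated infinitely often, $\|z_nb\|_A=\infty$ whenever $z_n\leq w$, contradicting Lemma \ref{bounded}.

So $L=M\cap A$ is a large left ideal of $A$, by Lemma \ref{bimodule}. By \eqref{leftnorm}, $\|z_nb\|_A=\sup_{d\in L^1}\|z_ndb\|_A$ is a lower semicontinuous function of $b\in B$, for every $n$. The sets $\{b\in B:\|z_nb\|_A\leq m\}$, for $m\in\mathbb{N}$ and $z_n\leq z$, are therefore closed. They cover $B$, by Lemma \ref{bounded}, so one of them has non-empty interior. Translating and scaling by rationals gives $\kappa$.
\end{proof}

It remains to straighten out the involutions. We use Gardner's theorem \cite{Gar65} that C*-algebras which are isomorphic as complex algebras are *-isomorphic. We also use the fact, due to Cuntz, that $x^*x$ and $xx^*$ generate *-isomorphic hereditary C*-subalgebras (see \cite{Bro15} Corollary 3.3). The last paragraph below follows the proof of \cite{Bro15} Theorem 3.1.

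\begin{lem}\label{similar}
Let $D$ be a closed subalgebra of $A$ with $DAD\subseteq D$. If $D$ is bicontinuously isomorphic to a C*-algebra $D_0$, as a complex algebra, then $D_0$ is *-isomorphic to $A_0=\overline{DA}\cap(\overline{DA})^*$.
\end{lem}

\begin{proof}
Take a strictly positive contraction $h\in D_0$ and continuous $f_i\geq0$ on $(0,1]$, for $i\geq1$, with $f_i$ vanishing outside $(2^{-i},2^{2-i})$ and $\sum f_i^2=1$. Let $u_i\in D$ correspond to $f_i(h)$. Then $u_iu_j=0$ for $|i-j|>1$, and $v_n=\sum_{i\leq n}u_i^2$ is an approximate unit for $D$. The sums $y=\sum_{i\leq n}\pm u_i$ are uniformly bounded. Averaging $y^*y$ and $yy^*$ over all signs shows that $\sum_{i\leq n}u_i^*u_i$ and $\sum_{i\leq n}u_iu_i^*$ are uniformly bounded too.

Represent $A$ faithfully and non-degenerately on $H$, let $C=A\otimes\mathcal{K}$ act on $H\otimes l^2$, and identify $A$ with the top left corner of $C$. Let $V$ be the matrix with first column $(u_i)$, and $W$ the matrix with first row $(u_i)$, all other entries being $0$. These are bounded operators and $WVd=d=dWV$, for $d\in D$. As $Vv_n$ and $v_nW$ are finite matrices, $VD$ and $VDW$ are contained in $C$. Checking on finite matrices also gives $WC\subseteq\overline{DC}$ and $WCV\subseteq D$. The idempotent $e=VW=(u_iu_j)$ is tridiagonal, and hence a multiplier of $C$. Thus $d\mapsto VdW$ is an algebra isomorphism from $D$ onto $eCe$, with inverse $t\mapsto WtV$. Now $e$ is similar, in the multiplier algebra, to a projection $p$ with $pC=eC$. So $D_0$ is *-isomorphic to $pCp$, by Gardner's theorem.

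Let $k$ be strictly positive in $A_0$ and let $x=Vk\in C$. As $Wx=k$,
\[\|W\|^{-2}k^2\leq x^*x\leq\|V\|^2k^2,\]
so $x^*x$ generates $A_0$ as a hereditary C*-subalgebra of $C$. Also $\overline{kC}=\overline{DC}$, so $\overline{xC}=\overline{VDC}=eC=pC$, and $xx^*$ generates $pCp$. Therefore $A_0\cong pCp\cong D_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Only \eqref{m31}$\Rightarrow$\eqref{m33} remains. Identify $S(A)$ and $S(B)$ as rings, using Theorem \ref{main1}. Call a non-zero central idempotent $z$ \emph{good} if it lies below $z_+$ or $z_-$, and $A_z$ and $B_z$ satisfy the estimates in Proposition \ref{common}. Applying Lemma \ref{continuous} once in each direction shows that every non-zero central idempotent dominates a good one.

For good $z$, Proposition \ref{common} gives a large hereditary C*-subalgebra $D$ of $B_z$. Its inclusion in $A_z$ is bicontinuous onto a closed image, and hence real linear. By \eqref{ii}, it is either linear or conjugate linear. Apply Lemma \ref{similar} to $D$ or its conjugate algebra, which is *-isomorphic to $D^\mathrm{op}$. As $DA_z$ is large, we see that $D$ is *-isomorphic or *-anti-isomorphic to a large hereditary C*-subalgebra of $A_z$.

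Finally, take a maximal orthogonal family of good idempotents $z$. Then $\bigoplus A_z$ and $\bigoplus B_z$ are essential ideals. So the direct sums of the subalgebras just obtained are large and hereditary in $A$ and $B$, and they are Jordan *-isomorphic.
\end{proof}

\subsection{Simple C*-Algebras}\label{Simple}

Say $A$ is simple and non-elementary, so its non-zero hereditary C*-subalgebras are infinite dimensional. For a pure state $\phi$, let
\[A_\phi=\{a\in A:\phi(a^*a)=0=\phi(aa^*)\}.\]
The restriction of $\phi$ to a non-zero hereditary C*-subalgebra is a multiple of a pure state, and hence not faithful. So $A_\phi$ is large (compare \cite{AM08} \S1). It has no unit $p$, as otherwise $(1-p)A(1-p)$ would be non-zero and have zero intersection with it.

\begin{lem}\label{trace}
If $D$ is a large hereditary C*-subalgebra of a unital simple separable $A$ then every $\tau\in T(A)$ restricts to a state on $D$.
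\end{lem}

\begin{proof}
If $A$ is finite dimensional then $D=A$, so assume it is not. We work in $\pi_\tau[A]''$, on which $\tau$ is a faithful normal trace, and write $[x]$ for the range projection of $x$. Let $q=1-\sup D^1_+$ and assume $\delta_0=\tau(q)>0$. We recursively choose $x_n\in A$ with $x_ne_n=x_n$ and $\|x_n\|\leq2^{-n}$ such that
\[\tau([x_n])<\delta_{n-1}/2\quad\textrm{and}\quad\delta_n:=\tau([p_nx_n])>0,\quad\textrm{where}\quad p_n=q\wedge\bigwedge_{j<n}[x_j]^\perp.\]
To see that this is possible, note that $\delta_j\leq\tau([x_j])$, so $\sum_{j<n}\tau([x_j])<\delta_0$ and $p_n\neq0$. As $\overline{g_nAg_n}$ contains infinitely many orthogonal non-zero positive elements, it contains one, say $g$, with $\tau([g])<\delta_{n-1}/2$. As $1\in AgA$, we have $p_nag\neq0$, for some $a\in A$. Let $x_n$ be a small multiple of $ag$.

Now $\sum_{j>n}\tau([x_j])<\delta_n$, so $q_n=[p_nx_n]\wedge\bigwedge_{j>n}[x_j]^\perp$ is a non-zero subprojection of $p_n$. Setting $x=\sum x_n$, we have $q_nx=q_nx_n\neq0$. If $a\in A_+$ has norm $1$ then $\|e_n-a\|\leq\frac12$ for some $n$, and hence $\|q_nxa\|\geq\frac12\|q_nx_n\|>0$. Thus $qxa\neq0$, for every non-zero $a\in A$. So $xA$ is a non-zero right ideal with $xA\cap D=\{0\}$, a contradiction.
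\end{proof}

\begin{proof}[Proof of Corollary \ref{main4}]
Say $[A]^\perp$ and $[B]^\perp$ are order isomorphic. If $A$ and $B$ are both matrix algebras then comparing lengths of chains gives $A\cong B$. Otherwise Theorem \ref{main3} applies, after exchanging $A$ and $B$ if necessary. As $1$ is the only non-zero central idempotent, its proof gives large hereditary C*-subalgebras with $A_0\cong B_0$ or $A_0\cong B_0^\mathrm{op}$. A separable C*-algebra is stably isomorphic to its full hereditary C*-subalgebras, by \cite{Bro77}, which proves the first statement in \eqref{m41}.

The inclusion of the full hereditary C*-subalgebra $A_0$ in $A$ induces isomorphisms on K-theory. When $A$ is unital, every tracial state on $A_0$ extends uniquely to a finite trace on $A$. So, by Lemma \ref{trace}, restriction is an affine homeomorphism from $T(A)$ onto $T(A_0)$, and it respects the pairings. The same is true for $B_0$, and passing to the opposite algebra does not change these invariants. This proves the first statement in \eqref{m42}.

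If $A$ is purely infinite then so is $A_\phi$. Being separable and non-unital, it is stable, by Zhang's dichotomy (see \cite{Ror02} \S4.1). So $A_\phi\cong A\otimes\mathcal{K}$, and the converse in \eqref{m41} follows from Theorem \ref{main3}.

For the converse in \eqref{m42}, we use the classification of the algebras in question by $\mathrm{KT}$ together with the class of the unit (see \cite{CGSTW} Theorem A and the references there). If there are no traces then $A$ and $B$ are purely infinite, and stably isomorphic by the Kirchberg--Phillips theorem (see \cite{Ror04} and \cite{Ror02} \S8.4), so \eqref{m41} applies. Otherwise $A$ has stable rank one and strict comparison with respect to traces, by \cite{Ror04}. The element of $K_0(A)$ corresponding to $[1_B]$ has value $1$ on all of $T(A)$, so it is the class of a projection $p\in A\otimes\mathcal{K}$. By classification, we may assume that $B=p(A\otimes\mathcal{K})p$.

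Take pure states $\phi$ on $A$ and $\psi$ on $B$, and strictly positive $a\in A_\phi$ and $b\in B_\psi$. By Lemma \ref{trace}, $d_\tau(a)=1=d_\tau(b)$, for all $\tau\in T(A)$, where $d_\tau$ is the associated dimension function. As $A_\phi$ is not unital, $d_\tau((a-\epsilon)_+)<1$, for all $\epsilon>0$, and likewise for $b$. So $a$ and $b$ are Cuntz equivalent, by strict comparison. In stable rank one, Cuntz equivalent elements generate isomorphic Hilbert modules (see \cite{CEI08} Theorem 3). Hence $A_\phi\cong B_\psi$, and Theorem \ref{main3} applies.
\end{proof}

\subsection{Examples}\label{Examples}

\begin{xpl}[Simple C*-algebras]
By Corollary \ref{main4}, if $A$ is unital, simple and separable with a unique tracial state, then the order on $[A]^\perp$ determines the range of that trace on $K_0(A)$. This is a complete invariant for UHF algebras and for irrational rotation algebras. The lattices $[C^*_r(\mathbb{F}_n)]^\perp$, for $n\geq2$, are also pairwise non-isomorphic, as $K_1(C^*_r(\mathbb{F}_n))=\mathbb{Z}^n$. On the other hand, $\mathcal{O}_3$ and $M_2(\mathcal{O}_3)$ have orthoisomorphic annihilators, although the class of the unit vanishes in $K_0$ only for the latter. So the passage to large subalgebras cannot be avoided, even for unital simple C*-algebras.
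\end{xpl}

\begin{xpl}[Matrix valued functions]
Let $X$ and $Y$ be compact metrizable spaces and let $n\geq3$. Then $[C(X,M_n)]^\perp$ and $[C(Y,M_n)]^\perp$ are orthoisomorphic if and only if $X$ and $Y$ have homeomorphic dense open subsets. Indeed, essential ideals are large, the primitive ideal space of a large hereditary C*-subalgebra of $C(X,M_n)$ is a dense open subset of $X$, and Jordan *-isomorphisms preserve ideal lattices. These ortholattices are among the continuous geometries found in \cite{Bic13} \S3.9, and we see that $[C([0,1]^d,M_3)]^\perp$ remembers $d$. This fails for $n=1$, so commutative ideals must be excluded in Theorem \ref{main2}. So must $M_2$, as exchanging one pair of orthogonal rank one projections, and fixing all the others, is an orthoautomorphism induced by neither a ring automorphism nor a Jordan *-automorphism.
\end{xpl}

\begin{xpl}[AW*-algebras]
If $A$ is an AW*-algebra and $p$ is a projection in $S(A)$ then $pQ=\rr(1-p)=qQ$, for some projection $q\in A$, and hence $p=q$. So, for AW*-algebras $A$ and $B$, any adjoint preserving ring isomorphism from $S(A)$ to $S(B)$ maps the projections of $A$ onto those of $B$. It is isometric, by Lemma \ref{norm}, so it maps $A_\mathrm{sa}$ onto $B_\mathrm{sa}$. Thus Theorem \ref{main1} contains Dye's theorem for orthoisomorphisms, and its extension in \cite{Ham15}, apart from the elementary commutative case.
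\end{xpl}

\begin{xpl}[Separability is needed in Theorem \ref{main2}]
Let $X=\beta\mathbb{N}\setminus\mathbb{N}$ and let $C(Y)$ be the algebra of bounded Borel functions on $X$ modulo meagre sets, so $Y$ is extremally disconnected. Non-empty $G_\delta$ subsets of $X$ have non-empty interior, so every Borel function on $X$ is continuous on a dense open set. It follows that $A=C(X,M_3)$ is a large C*-subalgebra of $B=C(Y,M_3)$, and $[A]^\perp$ is orthoisomorphic to $[B]^\perp$, by Proposition \ref{large}. But every non-empty open subset of $X$ contains a clopen copy of $X$, and so is not extremally disconnected. Hence no non-zero hereditary C*-subalgebra of $A$ is Jordan *-isomorphic to one of $B$.
\end{xpl}

\begin{thebibliography}{CGSTW}

\bibitem[AB15]{AB15} C. A. Akemann and T. Bice. Hereditary C*-subalgebra lattices. \emph{Adv. Math.} 285 (2015), 101--137.

\bibitem[AK21]{AK21} Sh. Ayupov and K. Kudaybergenov. Ring isomorphisms of Murray--von Neumann algebras. \emph{J. Funct. Anal.} 280 (2021), 108891.

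\bibitem[AM08]{AM08} P. Ara and M. Mathieu. Maximal C*-algebras of quotients and injective envelopes of C*-algebras. \emph{Houston J. Math.} 34 (2008), 827--872.

\bibitem[BC60]{BC60} W. G. Bade and P. C. Curtis, Jr. Homomorphisms of commutative Banach algebras. \emph{Amer. J. Math.} 82 (1960), 589--608.

\bibitem[Bic13]{Bic13} T. Bice. Annihilators and type decomposition in C*-algebras. arXiv:1310.4639.

\bibitem[Bro77]{Bro77} L. G. Brown. Stable isomorphism of hereditary subalgebras of C*-algebras. \emph{Pacific J. Math.} 71 (1977), 335--348.

\bibitem[Bro15]{Bro15} L. G. Brown. Close hereditary C*-subalgebras and the structure of quasi-multipliers. arXiv:1501.07613.

\bibitem[CEI08]{CEI08} K. T. Coward, G. A. Elliott and C. Ivanescu. The Cuntz semigroup as an invariant for C*-algebras. \emph{J. Reine Angew. Math.} 623 (2008), 161--193.

\bibitem[CGSTW]{CGSTW} J. Carri\'on, J. Gabe, C. Schafhauser, A. Tikuisis and S. White. Classifying *-homomorphisms I: unital simple nuclear C*-algebras. arXiv:2307.06480.

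\bibitem[Dye55]{Dye55} H. A. Dye. On the geometry of projections in certain operator algebras. \emph{Ann. of Math.} 61 (1955), 73--89.

\bibitem[Gar65]{Gar65} L. T. Gardner. On isomorphisms of C*-algebras. \emph{Amer. J. Math.} 87 (1965), 384--396.

\bibitem[Goo91]{Goo91} K. R. Goodearl. \emph{Von Neumann regular rings}. Second edition, Krieger, 1991.

\bibitem[Ham15]{Ham15} J. Hamhalter. Dye's theorem and Gleason's theorem for AW*-algebras. \emph{J. Math. Anal. Appl.} 422 (2015), 1103--1115.

\bibitem[Han78]{Han78} D. Handelman. Coordinatization applied to finite Baer * rings. \emph{Trans. Amer. Math. Soc.} 235 (1978), 1--34.

\bibitem[Lam99]{Lam99} T. Y. Lam. \emph{Lectures on modules and rings}. Springer, 1999.

\bibitem[Lan96]{Lan96} S. Lanning. The maximal symmetric ring of quotients. \emph{J. Algebra} 179 (1996), 47--91.

\bibitem[Mor20]{Mor20} M. Mori. Lattice isomorphisms between projection lattices of von Neumann algebras. \emph{Forum Math. Sigma} 8 (2020), e49.

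\bibitem[Mor23]{Mor23} M. Mori. Ring isomorphisms of type $\mathrm{II}_\infty$ locally measurable operator algebras. \emph{Bull. Lond. Math. Soc.} 55 (2023).

\bibitem[R{\o}r02]{Ror02} M. R{\o}rdam. Classification of nuclear, simple C*-algebras. In \emph{Encyclopaedia Math. Sci.} 126, Springer, 2002.

\bibitem[R{\o}r04]{Ror04} M. R{\o}rdam. The stable and the real rank of $\mathcal{Z}$-absorbing C*-algebras. \emph{Internat. J. Math.} 15 (2004), 1065--1084.

\bibitem[vN60]{vN60} J. von Neumann. \emph{Continuous geometry}. Princeton University Press, 1960.

\end{thebibliography}

\end{document}
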